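# Linear Beamforming Achieves the Capacity Region of Network MIMO With Simple Receivers and Independent Scrambling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the capacity region of the cooperative multiantenna downlink when the users' codes are independently scrambled and every receiver has convex decoding regions, as in minimum-distance decoding. The codebooks are arbitrary, and the transmitter may be any nonlinear function of all messages over the whole block. Under arbitrary linear power constraints, this region is exactly the performance region of linear beamforming with time sharing. Outside it, the probability of correct decoding decays exponentially. We also find the exact capacity of the dirty paper channel under minimum-distance decoding, with no scrambling assumption. Both converses rest on a new sharp inequality for convex functions, which is proved by heat flow.

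## I. Introduction

The capacity region of the multiantenna downlink is achieved by dirty paper coding [2], [3], which requires special decoders. Resource allocation is therefore usually studied over the smaller *performance region* of linear beamforming with receivers that treat interference as noise. Björnson, Bengtsson, and Ottersten [1] motivate this region by the simplicity of user terminals and parametrize its Pareto boundary. Its distance from the capacity region can be large [4].

However, simple receivers do not force the transmitter to be linear. The transmitter knows every message and could steer each received signal anywhere inside the correct decoding region. This is the idea of constructive interference and symbol-level precoding [5]–[7], which gives substantial gains for fixed constellations. Recent designs also exploit the channel code [8]. It is thus natural to ask how much of the dirty paper gain can be recovered by the best codes and the best transmitter, without changing the decoding rule.

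Earlier converses fix the codebooks. Liu *et al.* [9] show that zero-forcing is a nearly optimal symbol-level precoder for uncoded QAM of very high order. Lapidoth [10] shows that random Gaussian codebooks with minimum-distance decoding attain exactly the Gaussian rate in additive noise, and [11] treats interference networks in the same way. Achievable rates for mismatched decoding with state information at the encoder are given in [13]. Converses that hold for all codebooks are known in few mismatched decoding problems [12]. To our knowledge, no tight one was available for the dirty paper channel or the multiantenna downlink.

This paper proves the following.

- The capacity of the dirty paper channel with a minimum-distance receiver is achieved by linear partial cancellation and on-off transmission (Theorem 1).
- For independently scrambled codes, the capacity region of network MIMO with such receivers equals the time-shared performance region of [1]. This holds for every channel, every number of users and antennas, and all linear power constraints (Theorem 2).
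- Exceeding these limits requires decoding regions with exponentially many convex pieces (Corollary 1).

The proofs adapt three known techniques. Heat-flow monotonicity is used for uniformly log-concave functions in [14] and for the Legendre transform in [15]. Conditioning a random matrix on the queries of an algorithm comes from the analysis of message passing and first-order methods [16]–[18]. Weighting by a determinant to remove the bias of a matrix inverse comes from [19], and determinantal schedulers are used for another purpose in [20].

## II. System Model and Preliminaries

Fully cooperating base stations with $N$ antennas in total and ideal hardware serve $K$ single-antenna users. The channels $\mathbf h_k\in\mathbb C^N$ are fixed and known. A transmitted block $\mathbf X\in\mathbb C^{n\times N}$ has rows $\mathbf x_1^T,\dots,\mathbf x_n^T$, and user $k$ receives

$$\mathbf y_k=\mathbf X\mathbf h_k^*+\mathbf z_k,\qquad \mathbf z_k\sim\mathcal{CN}(\mathbf 0,\mathbf I_n).\tag{1}$$

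Logarithms are natural, and $\langle\mathbf a,\mathbf b\rangle=\Re(\mathbf a^H\mathbf b)$. The symbols $\mathbf g,\mathbf z$ denote independent standard Gaussian vectors. Along a sequence of block lengths, a probability is called *non-negligible* if it is $e^{-o(n)}$.

**Definition 1.** A *simple receiver* for $M$ messages is a family of disjoint convex Borel sets $D_1,\dots,D_M\subset\mathbb C^n$. It outputs $m$ when its input lies in $D_m$, and declares an error when the input lies in none of them.

Minimum-distance decoding of any codebook is of this form, with ties counted as errors. The same is true after any linear or widely linear front end.

**Definition 2.** A *scrambled code* of length $n$ consists of the following.

- A simple receiver with $M_k$ messages for each user $k$. The messages are independent and uniform.
- Independent Haar-distributed unitary matrices $\mathbf U_1,\dots,\mathbf U_K\in\mathbb C^{n\times n}$, drawn after the receivers are chosen. Receiver $k$ is applied to $\mathbf U_k^H\mathbf y_k$.
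- An encoder that chooses $\mathbf X$ as an arbitrary measurable function of all messages and all scramblers $\mathbf U_k$.

Scrambling expresses that no user's code is tailored to the codes of the others, in the spirit of oblivious processing [21]. It preserves the geometry of each code. Every independent, unitarily invariant choice of codebooks is covered, including Gaussian and spherical ensembles. Dirty paper coding does not rely on aligned codebooks either, since it cancels any known interference sequence [22].

### A. Power Constraints

Every transmitted block must satisfy

$$\frac1n\sum_{i=1}^n\mathbf x_i^H\mathbf Q_l\mathbf x_i\le q_l,\qquad l=1,\dots,L,\tag{2}$$

where $\mathbf Q_l\succeq\mathbf 0$ and $\sum_l\mathbf Q_l\succ\mathbf 0$. This covers total, per-base-station, per-antenna, and interference limits.

### B. Performance Region and Capacity Region

Beamformers $\mathbf w_1,\dots,\mathbf w_K$ give

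$$\mathrm{SINR}_k=\frac{|\mathbf h_k^H\mathbf w_k|^2}{1+\sum_{j\ne k}|\mathbf h_k^H\mathbf w_j|^2}.$$

**Definition 3.** Let $\mathcal L$ be the closed convex hull of all pairs $(\mathbf R,\mathbf q)$ such that, for some beamformers,

$$R_k\le\log(1+\mathrm{SINR}_k)\ \ \forall k,\qquad q_l\ge\sum_k\mathbf w_k^H\mathbf Q_l\mathbf w_k\ \ \forall l.$$

The *time-shared performance region* is $\mathcal R(\mathbf q)=\{\mathbf R\ge\mathbf 0:(\mathbf R,\mathbf q)\in\mathcal L\}$.

**Definition 4.** A nonnegative pair $(\mathbf R,\mathbf q)$ is *achievable* if there are scrambled codes satisfying (2) with $M_k\ge e^{nR_k}$ and vanishing error probability. The *capacity region with simple receivers*, $\mathcal C(\mathbf q)$, is the closure of the set of $\mathbf R$ for which $(\mathbf R,\mathbf q)$ is a convex combination of achievable pairs.

In both definitions, time may be divided into separately coded frames, with power averaged over the frames.

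We use uplink-downlink duality in the following form [23], [24]. For $\boldsymbol\mu\in\mathbb R_+^K$, let

$$\Gamma_k(\boldsymbol\mu)=\mu_k\mathbf h_k^H\Big(\mathbf I+\sum_{j\ne k}\mu_j\mathbf h_j\mathbf h_j^H\Big)^{-1}\mathbf h_k .$$

- **(D1)** For every $\boldsymbol\mu$, there are beamformers of total power $\sum_k\mu_k$ with $\mathrm{SINR}_k=\Gamma_k(\boldsymbol\mu)$ for all $k$.
- **(D2)** Let $\bar\gamma_k,\nu_k>0$, and suppose that $|\mathbf h_k^H\mathbf w_k|^2\ge\bar\gamma_k(\nu_k+\sum_{j\ne k}|\mathbf h_k^H\mathbf w_j|^2)$ for all $k$. Then some $\bar{\boldsymbol\mu}$ satisfies $\Gamma_k(\bar{\boldsymbol\mu})=\bar\gamma_k$ for all $k$ and $\sum_k\nu_k\bar\mu_k\le\sum_k\|\mathbf w_k\|^2$.

## III. Dirty Paper Capacity With a Simple Receiver

A decoding region must have small Gaussian measure to support a high rate. It must also be close to a typical interference vector, so that the transmitter can reach it with little power. The next lemma gives the exact tradeoff between these requirements under convexity.

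For $F:\mathbb R^d\to\mathbb R$, let $P_sF(\mathbf y)=\mathbb E F(\mathbf y+\sqrt s\,\mathbf z)$.

**Lemma 1.** Let $F$ be smooth with bounded Hessian and $\nabla^2F\succeq\mathbf I/u$, where $u>0$. For all $b\ge0$ and $s>0$,

$$\mathbb E\sup_{\mathbf y}\big[\sqrt b\,\langle\mathbf y,\mathbf g\rangle-P_sF(\mathbf y)\big]-\log\int e^{-F}\le\frac d2\max_{0<h\le u}\Big[bh-\frac sh-\log(2\pi h)\Big].\tag{3}$$

Equality holds for $F(\mathbf y)=\|\mathbf y\|^2/(2h)$ with a maximizing $h$.

*Proof:* See the Appendix. ∎

To apply (3), we replace a convex set $D\subset\mathbb C^n$ of positive volume by a smooth penalty. For $0<t<1$, define

$$f_{D,t}(\mathbf y)=-\log\mathbb P(\mathbf y+\sqrt t\,\mathbf z\in D),\qquad V_{D,t}(\mathbf y)=\mathbb E f_{D,t}(\mathbf y+\mathbf z).$$

A sequence of such sets *has rate $R$* if $\mathbb P(\sqrt u\,\mathbf g\in D)\le e^{-nR+o(n)}$ for each rational $u>0$. Finally, put

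$$c(\beta,u)=\max_{\gamma\ge0}\Big[\log(1+\gamma)-\frac\gamma u+\frac{\beta^2u}{1+\gamma}\Big],\tag{4}$$

which is continuous for $\beta\ge0$, $u>0$.

**Lemma 2.** (a) The function $V_{D,t}$ is nonnegative and convex, its gradient is $(2/t)$-Lipschitz, and

$$V_{D,t}(\mathbf y)\le2tn-\frac2t\log\mathbb P(\mathbf y+\mathbf z\in D).$$

(b) Let the sets $D$ have rate $R$. Fix rational $t,u$ and constants $\beta\ge0$, $C_0$, and $\vartheta$. Suppose that, with non-negligible probability over $\mathbf g$, some $\mathbf y$ satisfies

$$\|\mathbf y\|^2\le C_0n,\qquad 2\beta\langle\mathbf y,\mathbf g\rangle-\|\mathbf y\|^2/u-V_{D,t}(\mathbf y)\ge n\vartheta .$$

Then $R\le c(\beta,u)-\vartheta$.

*Proof:* See the Appendix. ∎

Now consider the dirty paper channel

$$\mathbf y=\mathbf x+\sqrt B\,\mathbf g+\mathbf z,\qquad\|\mathbf x\|^2\le nP.\tag{5}$$

The encoder knows all of $\mathbf g$ in advance, the receiver is simple, and there is no scrambler. The next lemma applies to both (1) and (5).

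**Lemma 3.** Suppose that a sequence of codes with $M_k\ge e^{nR_k}$ delivers all messages correctly with non-negligible probability. Then one message tuple can be fixed for each $n$ so that its decoding regions $D^{(1)},\dots,D^{(K)}$ have two properties.

- Each $D^{(k)}$ has rate $R_k$.
- For each fixed $t$, with non-negligible probability, $V_{D^{(k)},t}\le3tn$ at the noiseless input of receiver $k$, simultaneously for all $k$.

*Proof:* Let $\pi_n$ be the success probability, and enumerate the positive rationals as $u_1,u_2,\dots$. Call a message of user $k$ bad if its region satisfies $\mathbb P(\sqrt{u_i}\,\mathbf g\in D)>4Kn/(\pi_nM_k)$ for some $i\le n$. The regions are disjoint, so at most a fraction $\pi_n/(4K)$ of each user's messages are bad.

Hence some tuple without bad messages has success probability at least $\pi_n/2$. Its regions have positive volume and the stated rates. With probability at least $\pi_n/4$ over the scramblers, or over $\mathbf g$ in (5), its conditional success probability is at least $\pi_n/4$. Lemma 2(a) then gives the second property for large $n$. ∎

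For $p\ge0$, define $r(p)=\log(1+\gamma)$, where $\gamma\ge0$ solves

$$\gamma+\frac{B\gamma}{1+\gamma}=p.\tag{6}$$

**Strategy 1.** Transmit during a fraction $\delta$ of the block, and let $\gamma$ solve (6) with $p=P/\delta$. On the active symbols, subtract the fraction $\gamma/(1+\gamma)$ of the interference and add a Gaussian codeword of power $\gamma(1+B/(1+\gamma)^2)$. On the other symbols, set the input and all codewords to zero.

**Theorem 1.** For $P>0$, the capacity of (5) with a simple receiver is

$$C(P,B)=\max_{0<\delta\le1}\ \delta\,r(P/\delta).\tag{7}$$

Strategy 1 achieves it with minimum-distance decoding. At any higher rate, the probability of correct decoding decays exponentially, uniformly over all codes.

*Proof:* On its active symbols, Strategy 1 uses power $p$ and creates a Gaussian channel with SINR $\gamma$. An arbitrarily small power back-off enforces the block constraint with probability tending to one, and the encoder sends zero if it fails. This proves achievability.

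The inverse of $r$ is $x\mapsto e^x-1+B(1-e^{-x})$, which is concave where $e^{2x}\le B$ and convex afterwards. Thus $r$ is first convex and then concave, and (7) is its least concave majorant.

If exponential decay fails at rate $R$, some sequence of codes succeeds with non-negligible probability. Apply Lemma 3 with rational $t$. We may also require $|\,\|\mathbf g\|^2/n-1|\le t$, since this fails with exponentially small probability. For rational $u$, take $\beta=\sqrt B/u$ and $\mathbf y=\mathbf x+\sqrt B\,\mathbf g$. Then

$$2\beta\langle\mathbf y,\mathbf g\rangle-\frac{\|\mathbf y\|^2}{u}=\frac{B\|\mathbf g\|^2-\|\mathbf x\|^2}{u}\ge n\,\frac{B(1-t)-P}{u}.$$

Applying Lemma 2(b) and letting $t\to0$ gives

$$R\le\frac{P-B}{u}+c\Big(\frac{\sqrt B}{u},u\Big)=\frac Pu+\max_{p\ge0}\Big[r(p)-\frac pu\Big].$$

The infimum over $u$ is the least concave majorant of $r$ at $P$. ∎

For $B\le1$, the capacity is simply $r(P)$. For $P=B=10$, it is about 1.94 bits per symbol, compared with 3.46 bits for an unrestricted decoder [2]. Strategy 1 acts symbol by symbol, so advance knowledge of the interference does not increase the capacity with a simple receiver.

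## IV. Capacity Region of Network MIMO With Simple Receivers

The following is the main result.

**Theorem 2.** For all channels and all $\mathbf q>\mathbf 0$,

$$\mathcal C(\mathbf q)=\mathcal R(\mathbf q).$$

Moreover, for every nonnegative pair $(\mathbf R,\mathbf q)\notin\mathcal L$, there is $\kappa>0$ with the following property. For all large $n$, every scrambled code satisfying (2) with $M_k\ge e^{nR_k}$ delivers all messages correctly with probability at most $e^{-\kappa n}$.

A general encoder does not come with a decomposition into signals for the individual users. The first step constructs one. For matrices $\mathbf S_k\succeq\mathbf 0$, write

$$A_k=\mathbf h_k^H\mathbf S_k\mathbf h_k,\qquad B_k=\sum_{j\ne k}\mathbf h_k^H\mathbf S_j\mathbf h_k .$$

**Lemma 4.** For each $n$ in a sequence, let $V_1,\dots,V_K:\mathbb C^n\to[0,\infty)$ be deterministic convex functions with $\Lambda$-Lipschitz gradients, where $\Lambda$ does not depend on $n$. Let $\eta>0$, and suppose that with non-negligible probability

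$$\min_{\|\mathbf X\|_F^2\le nP}\ \sum_kV_k(\mathbf U_k^H\mathbf X\mathbf h_k^*)\le\eta n.$$

Then there are $\mathbf S_k\succeq\mathbf 0$ with $\sum_k\operatorname{tr}\mathbf S_k\le P$ and a subsequence on which the following holds for each $k$. With non-negligible probability over $\mathbf g$, some $\mathbf y$ satisfies

$$V_k(\mathbf y)\le2\eta n,\quad\|\mathbf y\|^2\le n(A_k+B_k+\eta),\quad\langle\mathbf y,\mathbf g\rangle\ge n(\sqrt{B_k}-\eta).\tag{8}$$

*Proof:* See the Appendix. ∎

Together with Lemma 2, this will bound the rates by

$$R_k\le\frac{A_k+B_k}{u}-2\beta\sqrt{B_k}+c(\beta,u)\qquad\forall\beta\ge0,\ u>0.\tag{9}$$

This bound can exceed $\log(1+A_k/(1+B_k))$, because it lets each user vary its SINR over time without regard to the others. The second step shows that one common schedule serves all users at least this well. Let

$$\Delta(\boldsymbol\mu)=\det\Big(\mathbf I+\sum_k\mu_k\mathbf h_k\mathbf h_k^H\Big).$$

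**Strategy 2.** For each user, let $p_k$ be a finitely supported distribution of targets $\gamma_k\ge0$, not concentrated at zero. Define $\bar\gamma_k$ by

$$\frac1{1+\bar\gamma_k}=\mathbb E_{p_k}\frac1{1+\gamma_k},$$

and suppose that $\Gamma_k(\bar{\boldsymbol\mu})=\bar\gamma_k$ for all $k$. For each tuple $(\gamma_1,\dots,\gamma_K)$, set $\mu_k=\bar\mu_k\gamma_k/\bar\gamma_k$. Use the beamformers from (D1) during the time fraction

$$\frac{\Delta(\boldsymbol\mu)}{\Delta(\bar{\boldsymbol\mu})}\prod_{k}p_k(\gamma_k)\frac{1+\bar\gamma_k}{1+\gamma_k}.\tag{10}$$

**Lemma 5.** Suppose that (9) holds for all $k$, and let $\varepsilon>0$. Then Strategy 2, with suitable parameters and possibly some users switched off, gives average rates at least $R_k-\varepsilon$ with average total power at most $\sum_k\operatorname{tr}\mathbf S_k$.

*Proof:* If $A_k=0$, then $u=1$ and $\beta=\sqrt{B_k}$ in (9) give $R_k\le0$, and we take $\gamma_k\equiv0$. Otherwise, consider the following problem over finitely supported distributions of $(\gamma,a)\in\mathbb R_+^2$:

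$$\text{maximize }\ \mathbb E\log(1+\gamma)\quad\text{subject to}\quad\mathbb E[\gamma+(1+\gamma)a^2]\le A_k+B_k,\quad\mathbb Ea\ge\sqrt{B_k}.$$

The problem is linear in the distribution and has finite value. It is strictly feasible, as seen by taking $\gamma=0$ and $a$ slightly above $\sqrt{B_k}$. With multipliers $1/u$ and $2\beta$, maximizing over $a$ shows that its dual function is the right side of (9). The dual function is infinite when the first multiplier is zero.

By strong duality, some feasible $(\gamma_k,a)$ has $\mathbb E\log(1+\gamma_k)\ge R_k-\varepsilon$. Let $p_k$ be the law of $\gamma_k$. The Cauchy–Schwarz inequality gives $\mathbb E[(1+\gamma_k)a^2]\ge(1+\bar\gamma_k)B_k$, so

$$A_k\ge\mathbb E\gamma_k+\bar\gamma_kB_k.\tag{11}$$

Switch off the users with $\gamma_k\equiv0$. For the others, put $\mathbf w_k=\mathbf S_k\mathbf h_k/\sqrt{A_k}$. Then $\mathbf w_k\mathbf w_k^H\preceq\mathbf S_k$ and $|\mathbf h_k^H\mathbf w_k|^2=A_k$. By (11), we can apply (D2) with $\nu_k=\mathbb E\gamma_k/\bar\gamma_k$. This gives the vector $\bar{\boldsymbol\mu}$ required by Strategy 2, with

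$$\sum_k\bar\mu_k\,\mathbb E\gamma_k/\bar\gamma_k\le\sum_k\operatorname{tr}\mathbf S_k.\tag{12}$$

The product over $k$ in (10) is a product probability distribution under which $\mu_k$ has mean $\bar\mu_k$. Since $\Delta$ is affine in each coordinate, averaging it over any set of coordinates replaces them by their means. In particular, the fractions (10) sum to one.

Write $(x,\boldsymbol\mu_{-k})$ for $\boldsymbol\mu$ with its $k$th entry replaced by $x$. The matrix determinant lemma gives

$$1+\Gamma_k(\boldsymbol\mu)=\frac{\Delta(\boldsymbol\mu)}{\Delta(0,\boldsymbol\mu_{-k})},\qquad\Delta(\mu_k,\bar{\boldsymbol\mu}_{-k})=(1+\gamma_k)\,\Delta(0,\bar{\boldsymbol\mu}_{-k}).$$

Hence the marginal law of $\gamma_k$ under (10) is $p_k$, and

$$\mathbb E\Big[\frac1{1+\Gamma_k(\boldsymbol\mu)}\,\Big|\,\gamma_k\Big]=\frac{\Delta(0,\bar{\boldsymbol\mu}_{-k})}{\Delta(\mu_k,\bar{\boldsymbol\mu}_{-k})}=\frac1{1+\gamma_k}.$$

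By Jensen's inequality, $\mathbb E\log(1+\Gamma_k(\boldsymbol\mu))\ge\mathbb E\log(1+\gamma_k)\ge R_k-\varepsilon$. The average power is the left side of (12). ∎

*Proof of Theorem 2:* Linear beamforming with Gaussian codebooks and minimum-distance decoding achieves all rates below $\log(1+\mathrm{SINR}_k)$. Scrambling does not change this ensemble. Scaling all powers by $1-\varepsilon$ lowers each rate by at most $-\log(1-\varepsilon)$, which accommodates both (2) and the closure in Definition 3. Thus $\mathcal R(\mathbf q)\subseteq\mathcal C(\mathbf q)$.

For the converse, suppose that $(\mathbf R,\mathbf q)\notin\mathcal L$ and that no $\kappa$ as in the theorem exists. Then some sequence of codes succeeds with non-negligible probability. By separation, there are $\boldsymbol\omega,\boldsymbol\lambda\ge\mathbf 0$ with

$$\boldsymbol\omega^T\mathbf R-\boldsymbol\lambda^T\mathbf q>\sup_{(\mathbf R',\mathbf q')\in\mathcal L}\big(\boldsymbol\omega^T\mathbf R'-\boldsymbol\lambda^T\mathbf q'\big).\tag{13}$$

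Increasing $\boldsymbol\lambda$ does not increase the right side, so we may take $\boldsymbol\lambda>\mathbf 0$. Put $\boldsymbol\Psi=\sum_l\lambda_l\mathbf Q_l\succ\mathbf 0$ and $P=\boldsymbol\lambda^T\mathbf q$. Replace $\mathbf x_i$ by $\boldsymbol\Psi^{1/2}\mathbf x_i$ and $\mathbf h_k$ by $\boldsymbol\Psi^{-1/2}\mathbf h_k$. The received signals are unchanged, and now $\|\mathbf X\|_F^2\le nP$.

Fix the message tuples from Lemma 3. For each rational $t\in(0,1)$, Lemma 4 applies to $V_k=V_{D^{(k)},t}$ with $\eta=3Kt$. Combining (8) with Lemma 2(b) gives

$$R_k\le\frac{A_k+B_k+\eta}{u}-2\beta(\sqrt{B_k}-\eta)+2\eta+c(\beta,u)$$

for all $\beta\ge0$ and rational $u>0$. The matrices $\mathbf S_k$ depend on $t$, but not on $\beta$ or $u$, and they lie in a compact set. A limit point as $t\to0$ therefore satisfies (9), first for rational $u$ and then for all $u$ by continuity.

For every $\varepsilon>0$, Lemma 5 now gives $(\mathbf R',\mathbf q')\in\mathcal L$ with $R_k'\ge R_k-\varepsilon$ and $\boldsymbol\lambda^T\mathbf q'\le P$. This contradicts (13). So every achievable pair lies in the closed convex set $\mathcal L$, and $\mathcal C(\mathbf q)\subseteq\mathcal R(\mathbf q)$. ∎

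The exponential decay extends the converse to many nonconvex receivers.

**Corollary 1.** For each nonnegative $(\mathbf R,\mathbf q)\notin\mathcal L$, there is $\kappa'>0$ such that the success probability still decays exponentially when each decoding region may be a union of at most $e^{\kappa'n}$ convex sets. The same holds for (5) at rates above $C(P,B)$.

*Proof:* Keep one uniformly chosen piece of each region and leave the encoder unchanged. The resulting receivers are simple. Their expected success probability is at least $e^{-K\kappa'n}$ times the original one. Take $\kappa'=\kappa/(2K)$. ∎

## V. Three Simple Examples

### A. One Transmit Antenna

Let $N=1$, with user powers $p_k$ summing to $p$. The rate of user $k$ is

$$-\log\Big(1-\frac{p_k|h_k|^2}{1+p|h_k|^2}\Big)\le\frac{p_k}{p}\log(1+p|h_k|^2),$$

by convexity in $p_k$ at fixed $p$. Theorem 2 therefore shows that time division with power control achieves the capacity region with simple receivers. No nonlinear transmitter recovers any part of the gain of superposition coding in this model.

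### B. Several Cooperation Clusters

Divide the network into disjoint clusters, each with its own users and power constraints. Suppose that each cluster obeys a limit on the interference power it causes at each outside user, and that this interference is modeled as Gaussian noise with that power.

These limits have the form (2). Theorem 2 thus replaces each cluster's code by a beamforming schedule that obeys them on average. Run the schedules independently. A user's rate is convex in the intercluster interference power, so by Jensen's inequality no user loses rate. Time-shared linear beamforming is therefore optimal in this model as well.

### C. Jointly Aligned Codes

The scramblers cannot be removed from Theorem 2. The reason is the gain from improper signaling found by Hellings and Utschick [25], which the following example exhibits.

Let $N=2$ and $K=4$, with total power $P>0$ and

$$\mathbf h_1=(1,0)^T,\qquad\mathbf h_k=\big(i/\sqrt3,\ \sqrt{2/3}\,e^{2\pi ik/3}\big)^T,\quad k=2,3,4.$$

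These are unit vectors with $\mathbf h_j^H\mathbf h_k=\pm i/\sqrt3$ for $j\ne k$. Send unscrambled real Gaussian codewords of power $P/4$ along them. All interference is imaginary, so minimum-distance decoding achieves the sum rate $2\log(1+P/2)$.

Now let $\mathbf G$ be the Gram matrix of the vectors $\sqrt{\mu_k}\,\mathbf h_k$, and let $p=\sum_k\mu_k$. Then

$$\sum_k\log(1+\Gamma_k)=-\sum_k\log[(\mathbf I+\mathbf G)^{-1}]_{kk}\le\log\Delta(\boldsymbol\mu)\le2\log(1+p/2).$$

The first inequality is Hadamard's and is strict if two or more users are active. The second is strict if exactly one is active. Hence the tangent to $2\log(1+p/2)$ at $p=P$ exceeds the sum rate by a positive continuous function of $\boldsymbol\mu$. This function tends to infinity with $p$, so it has a positive minimum. By (D2), the largest sum rate in $\mathcal R(P)$ is strictly below $2\log(1+P/2)$.

## VI. Conclusion

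With time sharing, the performance region of linear beamforming is the exact capacity region of network MIMO for independently scrambled codes and convex decoding regions. In this setting, constructive interference and code-aware precoding can improve a given code, but they cannot enlarge the set of achievable rates. For the dirty paper channel, the corresponding statement holds for all codes without scrambling. The capacity regions for jointly aligned codes, overlapping cooperation clusters, and impaired hardware remain open.

## Appendix

### Proof of Lemma 1

In this proof, $\mathbf g,\mathbf z\sim\mathcal N(\mathbf 0,\mathbf I_d)$. Denote the left side of (3) by $\Theta(F;b,s)$, and put $\theta(h)=bh-s/h-\log(2\pi h)$. Direct calculation gives $\Theta=d\,\theta(h)/2$ for $F=\|\mathbf y\|^2/(2h)$, which proves the equality statement.

Let $\mathbf Y$ attain the supremum in (3), and let $\mathbf H=\nabla^2P_sF(\mathbf Y)$. Then $\nabla P_sF(\mathbf Y)=\sqrt b\,\mathbf g$, so $\partial\mathbf Y/\partial\mathbf g=\sqrt b\,\mathbf H^{-1}$. For $b>0$, the envelope theorem and Gaussian integration by parts give

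$$\partial_b\Theta=\frac{\mathbb E\langle\mathbf Y,\mathbf g\rangle}{2\sqrt b}=\frac12\mathbb E\operatorname{tr}\mathbf H^{-1},\qquad\partial_s\Theta=-\frac12\mathbb E\operatorname{tr}\mathbf H.\tag{14}$$

The second identity also holds at $b=0$.

*Step 1: Two tied quadratics.* Suppose that $0<p<v$, $\theta'(p)=0$, $\theta(p)=\theta(v)$, and $\nabla^2F\succeq\mathbf I/v$. We show that $\Theta\le d\,\theta(v)/2$.

For $\tau\ge0$, let $p_\tau=p+\tau$, $v_\tau=v+\tau$, and $m(\tau)=1/(p_\tau^2v_\tau)$. Define

$$s_\tau=\frac1{m(\tau)}\int_\tau^\infty m(x)\,dx,\qquad b_\tau=\int_\tau^\infty(x-\tau)\,m(x)\,dx.$$

Both are positive, and their derivatives satisfy

$$1+\dot s_\tau=s_\tau\Big(\frac2{p_\tau}+\frac1{v_\tau}\Big),\qquad\dot b_\tau=-\frac{s_\tau}{p_\tau^2v_\tau}.\tag{15}$$

At $\tau=0$,

$$b_0+\frac{s_0}{p^2}=\int_0^\infty(x+v)m(x)\,dx=\frac1p,\qquad b_0+\frac{s_0}{pv}=\int_0^\infty(x+p)m(x)\,dx=\frac{\log(v/p)}{v-p}.$$

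The conditions $\theta'(p)=0$ and $\theta(p)=\theta(v)$ say that $(b,s)$ solves the same nonsingular linear system. Hence $(b_0,s_0)=(b,s)$.

Let $F_\tau=-\log P_\tau(e^{-F})$. Then $\int e^{-F_\tau}$ is constant, and

$$\partial_\tau F_\tau=\tfrac12\big(\operatorname{tr}\nabla^2F_\tau-\|\nabla F_\tau\|^2\big).$$

If $\mathbf x$ has density proportional to $\exp(-F(\mathbf x)-\|\mathbf y-\mathbf x\|^2/(2\tau))$, then

$$\nabla^2F_\tau(\mathbf y)=\frac{\mathbf I}{\tau}-\frac{\operatorname{Cov}(\mathbf x)}{\tau^2}=\mathbb E\nabla^2F(\mathbf x)-\operatorname{Cov}(\nabla F(\mathbf x)).$$

By the Brascamp–Lieb inequality [26], a density $e^{-W}$ with $\nabla^2W\succeq\alpha\mathbf I$ has covariance at most $\mathbf I/\alpha$. Taking $\alpha=1/v+1/\tau$ gives

$$\mathbf I/v_\tau\preceq\nabla^2F_\tau\preceq\mathbf I/\tau.\tag{16}$$

The second Hessian formula shows that the initial upper bound on the Hessian is also preserved. Thus $F_\tau$ and $\partial_\tau F_\tau$ grow at most quadratically, and $\mathbf Y$ grows at most linearly in $\mathbf g$, locally uniformly in $\tau$. This justifies differentiation under the expectations and gives continuity at $\tau=0$.

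Let $\Theta_\tau=\Theta(F_\tau;b_\tau,s_\tau)$, with $\mathbf Y$ and $\mathbf H$ now defined at time $\tau$. For fixed $\mathbf g$, the vector $\boldsymbol\xi=\nabla F_\tau(\mathbf Y+\sqrt{s_\tau}\,\mathbf z)$ satisfies

$$\mathbb E_{\mathbf z}\boldsymbol\xi=\sqrt{b_\tau}\,\mathbf g,\qquad\mathbb E_{\mathbf z}[\boldsymbol\xi\mathbf z^T]=\sqrt{s_\tau}\,\mathbf H.$$

Bessel's inequality for the orthonormal functions $1,z_1,\dots,z_d$ gives

$$\mathbb E_{\mathbf z}\|\boldsymbol\xi\|^2\ge b_\tau\|\mathbf g\|^2+s_\tau\operatorname{tr}\mathbf H^2.$$

The change in $F_\tau$ contributes $\frac12\mathbb E(\|\boldsymbol\xi\|^2-\operatorname{tr}\mathbf H)$ to $\dot\Theta_\tau$. Adding the contributions from (14), we obtain

$$2\dot\Theta_\tau\ge\mathbb E\operatorname{tr}\chi(\mathbf H),\qquad\chi(x)=b_\tau+\frac{\dot b_\tau}{x}+s_\tau x^2-(1+\dot s_\tau)x.$$

By (15), this function factors as

$$\chi(x)-\chi(1/v_\tau)=\frac{s_\tau}{x}\Big(x-\frac1{p_\tau}\Big)^2\Big(x-\frac1{v_\tau}\Big).\tag{17}$$

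Every eigenvalue of $\mathbf H$ is at least $1/v_\tau$ by (16). Hence $2\dot\Theta_\tau\ge d\,\chi(1/v_\tau)$.

Put $\theta_\tau=b_\tau v_\tau-s_\tau/v_\tau-\log(2\pi v_\tau)$. Its derivative is exactly $\chi(1/v_\tau)$, so $\Theta_\tau-d\,\theta_\tau/2$ is nondecreasing.

It remains to bound this quantity for large $\tau$. The functional $\Theta$ is unchanged when its function argument is translated or shifted by a constant. We may therefore assume that $F_\tau$ has minimum zero at the origin. By (16),

$$\frac{\|\mathbf y\|^2}{2v_\tau}\le F_\tau(\mathbf y)\le\frac{\|\mathbf y\|^2}{2\tau}.$$

Use the lower bound in the supremum and the upper bound in the integral. This gives

$$\Theta_\tau-\frac d2\theta_\tau\le\frac d2\log\frac{v_\tau}{\tau}\longrightarrow0.$$

Therefore $\Theta_0\le d\,\theta_0/2=d\,\theta(v)/2$.

*Step 2: General parameters.* First let $b=0$. Nonnegativity of the relative entropy of $\mathcal N(\mathbf y,h\mathbf I)$ with respect to $e^{-F}/\int e^{-F}$, for every $\mathbf y$, gives

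$$\Theta(F;0,h)\le-\frac d2\log(2\pi eh).$$

If $s\le u$, take $h=s$ to obtain (3). If $s>u$, take $h=u$ and integrate $\partial_s\Theta\le-d/(2u)$ from $u$ to $s$.

Next, let $b>0$ and suppose that $u$ does not maximize $\theta$ on $(0,u]$. A maximizer $p$ is then interior, and $\theta(u)<\theta(p)$. Since $\theta(h)\to\infty$ as $h\to\infty$, some $v>u$ has $\theta(v)=\theta(p)$. Step 1 applies.

Finally, the values of $b$ for which $u$ is a maximizer form a closed half-line $[b_*,\infty)$. Inequality (3) holds at $b_*$, either because $b_*=0$ or by continuity from the preceding case. Beyond $b_*$, its right side has slope $du/2$, while its left side has slope at most $du/2$ by (14). ∎

### Proof of Lemma 2

Write $f=f_{D,t}$ and $V=V_{D,t}$.

(a) The function $f$ is smooth and nonnegative. It is convex because convolution preserves log-concavity [26]. Also, $\|\mathbf y\|^2/t-f(\mathbf y)$ is the logarithm of a Laplace transform, so it is convex. Thus $\mathbf 0\preceq\nabla^2f\preceq(2/t)\mathbf I$, and $V$ inherits these properties.

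Let $\rho=\sqrt{1-t}$. Borell's reverse hypercontractive inequality [27], with exponents $0$ and $t$, states that for bounded $\varphi\ge0$,

$$\mathbb E_{\mathbf g}\log\mathbb E_{\mathbf z}\,\varphi(\rho\mathbf g+\sqrt t\,\mathbf z)\ge\frac1t\log\mathbb E[\varphi(\mathbf g)^t].$$

For the indicator of $D-\mathbf y$, it gives

$$\mathbb Ef(\mathbf y+\rho\mathbf g)\le-\frac1t\log\mathbb P(\mathbf y+\mathbf z\in D).$$

The likelihood ratio of $\mathcal{CN}(\mathbf a,t\mathbf I)$ to $\mathcal{CN}(\mathbf b,t\mathbf I)$ has second moment $\exp(2\|\mathbf a-\mathbf b\|^2/t)$ under the latter law. By Cauchy–Schwarz,

$$f(\mathbf b)\le2f(\mathbf a)+2\|\mathbf a-\mathbf b\|^2/t.$$

Take $\mathbf a=\mathbf y+\rho\mathbf g$ and $\mathbf b=\mathbf y+\mathbf g$. Averaging and using $1-\rho\le t$ proves the bound.

(b) Identify $\mathbf y\in\mathbb C^n$ with $\sqrt2(\Re\mathbf y,\Im\mathbf y)\in\mathbb R^{2n}$. Apply Lemma 1 to $F=f+\|\mathbf y\|^2/u$ with $s=1$ and $b=\beta^2$, and substitute $h=u/(1+\gamma)$. The result is

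$$\mathbb E\sup_{\mathbf y}\Big[2\beta\langle\mathbf y,\mathbf g\rangle-\frac{\|\mathbf y\|^2}{u}-V(\mathbf y)\Big]-\log\mathbb Ee^{-f(\sqrt u\,\mathbf g)}\le n\,c(\beta,u).\tag{18}$$

Here $\mathbb Ee^{-f(\sqrt u\,\mathbf g)}=\mathbb P(\sqrt{u+t}\,\mathbf g\in D)\le e^{-nR+o(n)}$.

Let $\Xi(\mathbf g)$ be the supremum in (18) restricted to $\|\mathbf y\|^2\le C_0n$. It is $O(\sqrt n)$-Lipschitz. By Gaussian concentration, $\mathbb P(\Xi\ge\mathbb E\Xi+\varepsilon n)$ is exponentially small for each $\varepsilon>0$. Since $\Xi\ge n\vartheta$ with non-negligible probability, $\mathbb E\Xi\ge n\vartheta-o(n)$. Substitution in (18) gives $\vartheta+R\le c(\beta,u)$. ∎

### Proof of Lemma 4

*Step 1: A bounded number of queries suffices.* The function $\Phi(\mathbf X)=\sum_kV_k(\mathbf U_k^H\mathbf X\mathbf h_k^*)$ is convex, with gradient

$$\nabla\Phi(\mathbf X)=\sum_k\mathbf U_k\nabla V_k(\mathbf U_k^H\mathbf X\mathbf h_k^*)\,\mathbf h_k^T.$$

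This gradient is Lipschitz with a constant $\Lambda'$ independent of $n$. Run projected gradient descent on the ball $\|\mathbf X\|_F^2\le nP$, with $\mathbf X_0=\mathbf 0$ and step size $1/\Lambda'$. After $T$ steps, the objective exceeds its minimum by at most $\Lambda'nP/(2T)$ [28, Theorem 3.1]. Fix a positive integer $T\ge\Lambda'P/(2\eta)$. Then $\Phi(\mathbf X_T)\le2\eta n$ with non-negligible probability.

*Step 2: Recording the queries.* For $n>KT$, we construct orthonormal vectors $\mathbf e_1,\dots,\mathbf e_{KT}$. Say that user $k$ *owns* the indices $j=iK+k$, $0\le i<T$.

At such an index, orthogonalize $\nabla V_k(\mathbf U_k^H\mathbf X_i\mathbf h_k^*)$ against $\mathbf U_k^H\mathbf e_1,\dots,\mathbf U_k^H\mathbf e_{j-1}$, and normalize the result to obtain $\mathbf v_j$. If the result is zero, choose a unit vector orthogonal to these vectors by a fixed measurable rule. Set $\mathbf e_j=\mathbf U_k\mathbf v_j$.

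Let $\mathcal F_j$ be generated by $\mathbf e_{j'}$ and $\mathbf U_l^H\mathbf e_{j'}$ for all $j'\le j$ and all users $l$. Projection onto the ball only rescales its argument. By induction, the columns of $\mathbf X_i$ are therefore combinations of $\mathbf e_1,\dots,\mathbf e_{iK}$ with $\mathcal F_{iK}$-measurable coefficients. Consequently, $\mathbf v_j$ is $\mathcal F_{j-1}$-measurable, and

$$\mathbf X_T=\sqrt n\sum_{j=1}^{KT}\mathbf e_j\mathbf c_j^T,\qquad\sum_j\|\mathbf c_j\|^2\le P,$$

with random $\mathbf c_j\in\mathbb C^N$.

Conditionally on $\mathcal F_j$, the scramblers are independent, and each is uniform among the unitary matrices consistent with its recorded values. This also follows by induction. Indeed, step $j$ first evaluates its owner's matrix at the known vector $\mathbf v_j$. It then evaluates the adjoint of each other matrix at the now known vector $\mathbf e_j$. Each evaluation conditions only one matrix, and Haar invariance leaves that matrix uniform on the remaining orthogonal complements.

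*Step 3: The other users look Gaussian.* Fix $k$ and put $\mathbf a_j=\mathbf U_k^H\mathbf e_j$. If $k$ does not own $j$, then by Step 2, conditionally on $\mathcal F_{j-1}$, the vector $\mathbf a_j$ is uniform on the unit sphere orthogonal to $\mathbf a_1,\dots,\mathbf a_{j-1}$. For these indices, define

$$\mathbf g_j=\ell_j\mathbf a_j+\sum_{i<j}\zeta_{ij}\mathbf a_i.$$

Here $\ell_j$ has the law of the norm of a $\mathcal{CN}(\mathbf 0,\mathbf I_{n-j+1})$ vector, and $\zeta_{ij}\sim\mathcal{CN}(0,1)$. These auxiliary variables are independent of each other and of the scramblers.

Given $\mathcal F_{j-1}$ and the earlier auxiliary variables, $\mathbf g_j$ is standard Gaussian. Hence the $\mathbf g_j$ are independent. Moreover,

$$\|\mathbf g_j-\sqrt n\,\mathbf a_j\|^2=(\ell_j-\sqrt n)^2+\sum_{i<j}|\zeta_{ij}|^2.\tag{19}$$

All the quantities (19) are at most $\sqrt n$ on an event that is independent of the scramblers and has probability tending to one.

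*Step 4: Fixing the coefficients.* The tuple $\mathbf c=(\mathbf c_j)$ lies in a compact ball whose dimension does not depend on $n$. Take a finite $\delta$-net of that ball. Along a subsequence, there is one point $\bar{\mathbf c}$ of the net such that

$$\Phi(\mathbf X_T)\le2\eta n,\qquad\|\mathbf c-\bar{\mathbf c}\|\le\delta\tag{20}$$

holds with non-negligible probability. Let $\mathbf S_k$ be the sum of $\bar{\mathbf c}_j\bar{\mathbf c}_j^H$ over the indices owned by $k$. Then $\sum_k\operatorname{tr}\mathbf S_k\le P$.

For user $k$, take

$$\mathbf y=\mathbf U_k^H\mathbf X_T\mathbf h_k^*=\sqrt n\sum_j(\mathbf h_k^H\mathbf c_j)\,\mathbf a_j.$$

On (20), $V_k(\mathbf y)\le2\eta n$ and $\|\mathbf y\|^2\le n(\sqrt{A_k+B_k}+\delta\|\mathbf h_k\|)^2$. If $B_k>0$, the vector

$$\mathbf g=\frac1{\sqrt{B_k}}\sum_{j\text{ not owned by }k}(\mathbf h_k^H\bar{\mathbf c}_j)\,\mathbf g_j$$

is standard Gaussian, because its coefficients are deterministic. On the intersection of (20) with the event following (19),

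$$\langle\mathbf y,\mathbf g\rangle\ge n(\sqrt{B_k}-\delta\|\mathbf h_k\|)-o(n).$$

If $B_k=0$, take $\mathbf g$ independent of everything else. Then $\langle\mathbf y,\mathbf g\rangle\ge0$ with conditional probability at least $1/2$. Choosing $\delta$ small in terms of $\eta$, $P$, and the channels proves (8). ∎
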